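\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\dot{W}^{1,p}(\mathbb{R}^n)}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Sharp Sobolev Inequalities\\[0.15cm] for Projection Averages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
The sharp $L^p$ Sobolev inequalities of Kniefacz and Schuster, including the affine $L^p$ Sobolev inequality of Lutwak, Yang, and Zhang, are deduced from the Euclidean Sobolev inequality and the Riesz rearrangement inequality, together with all extremal functions for $p>1$. No affine isoperimetric inequality, no Minkowski problem, and no equality case of Riesz's inequality is used. Instead, equality for one exponent $p>1$ is shown to force equality for the exponent $2$, where the extremal ellipsoid is simply a sublevel set of a quadratic form.
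\end{quote}

\section{Introduction}

Let $n\geq 2$, $1\leq p<n$, and $p^*=np/(n-p)$, and let $\W$ be the space of all $f\in L^{p^*}(\R^n)$ whose weak gradient lies in $L^p$. The \emph{sharp $L^p$ Sobolev inequality}, due to Federer and Fleming \bcite{FF} and Maz'ya \bcite{Maz} for $p=1$ and to Aubin \bcite{Aub} and Talenti \bcite{Tal} for $p>1$, asserts that every $f\in\W$ satisfies
\begin{equation}\label{sob}
\|\nabla f\|_p\geq a_{n,p}\|f\|_{p^*},\qquad
a_{n,p}=n^{\frac1p}\left(\frac{n-p}{p-1}\right)^{1-\frac1p}\left(\frac{\omega_n\Gamma(\frac np)\Gamma(n+1-\frac np)}{\Gamma(n)}\right)^{\frac1n}.
\end{equation}
Here $\omega_s=\pi^{s/2}/\Gamma(1+\frac s2)$, and the middle factor is read as $1$ when $p=1$. The constant is optimal, and for $p>1$ the non-zero extremals are exactly the functions
\begin{equation}\label{round}
f(x)=\pm\left(a+b\|x-x_0\|^{p/(p-1)}\right)^{1-n/p}
\end{equation}
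with $a,b>0$ and $x_0\in\R^n$ (see \bcite{CNV}).

Zhang \bcite{Zha} for $p=1$, and Lutwak, Yang, and Zhang \bcite{LYZ02} for $p>1$, found an affine invariant strengthening of (\ref{sob}). For $p>1$, its extremals are the functions
\begin{equation}\label{affine}
f(x)=\pm\left(a+\|A(x-x_0)\|^{p/(p-1)}\right)^{1-n/p}
\end{equation}
with $a>0$, $A\in\mathrm{GL}(n)$, and $x_0\in\R^n$ (see \bcite{HJM,Ngu,Wan13}). Extending work of Haberl and Schuster \bcite{HS}, Kniefacz and Schuster \bcite{KS} joined the two inequalities by a chain of intermediate ones. To state their results, we write $x|E$ for the orthogonal projection of $x$ to a subspace $E$ and equip the Grassmannian $\Gr_{n,i}$ with its invariant probability measure.

\medskip

\noindent{\bf Definition} \emph{For $1\leq i\leq n$ and non-zero $f\in\W$, put $q_{i,p}=\frac{2\omega_{i+p-2}}{i\omega_i\omega_{p-1}}$ and
\[
\E_{i,p}(f)=\left(\int_{\Gr_{n,i}}\left(q_{i,p}\int_{\R^n}\|\nabla f(x)|E\|^p\,dx\right)^{-n/p}dE\right)^{-1/n}.
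\]}

The main theorem of \bcite{KS} reads as follows.

\begin{satz}\label{main}
Let $1\leq i\leq n$ and $1\leq p<n$. Every non-zero $f\in\W$ satisfies the sharp inequality
\begin{equation}\label{ks}
\E_{i,p}(f)\geq c_{n,p}\|f\|_{p^*},\qquad c_{n,p}=q_{n,p}^{1/p}\,a_{n,p}.
\end{equation}
When $p>1$, the extremals are precisely the functions (\ref{round}) if $i>1$, and precisely the functions (\ref{affine}) if $i=1$.
\end{satz}

Since $\E_{n,p}(f)=q_{n,p}^{1/p}\|\nabla f\|_p$, the case $i=n$ is (\ref{sob}). The case $i=1$ is the affine $L^p$ Sobolev inequality, and by the second theorem of \bcite{KS} it implies the others.

\begin{satz}\label{chain}
For $1\leq p<n$ and non-zero $f\in\W$,
\[
\E_{n,p}(f)\geq\E_{n-1,p}(f)\geq\cdots\geq\E_{1,p}(f).
\]
\end{satz}

The difficulty of Theorem \ref{main} thus lies in the case $i=1$, which is quoted in \bcite{KS} along with its extremals. The proofs in \bcite{LYZ02,Wan13} combine the solution of the $L^p$ Minkowski problem with the $L^p$ Petty projection inequality of \bcite{LYZ00}. The shorter route of Haddad, Jim\'enez, and Montenegro \bcite{HJM} (see also \bcite{Ngu}) requires the sharp Sobolev inequality for arbitrary norms and the $L^p$ Busemann--Petty centroid inequality, each with its equality conditions. The latter is in turn proved by Steiner symmetrization or shadow systems (see Gardner \bcite{Gar} for a recent short argument).

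In this article we prove both theorems, including the case $i=1$, without these tools. Apart from the Euclidean result (\ref{sob})--(\ref{round}) and standard properties of Sobolev functions, we need only Riesz's rearrangement inequality. It shows that, for a symmetric convex body $K$ and every $\tau>0$, the integral
\[
\int_K\int_{\R^n}(u\cdot\nabla f(x)-\tau)_+\,dx\,du
\]
does not increase when $f$ and $K$ are both symmetrized. Every power $t_+^r$ with $r>1$ is a mixture of the functions $(t-\tau)_+$ with a \emph{strictly positive} weight. The exponent $r=p$ gives (\ref{ks}). Equality for $r=p$ forces equality for almost every $\tau$, and hence for $r=2$. For $r=2$ we are integrating a quadratic form over $K$, and only an ellipsoid can be optimal.

Several ingredients have predecessors. Riesz's inequality was used by Schmuckenschl\"ager \bcite{Sch} to prove Petty's projection inequality. The closest work is that of Haddad and Ludwig \bcite{HL1,HL2}, who symmetrize a function and a kernel simultaneously to obtain affine fractional Sobolev inequalities. The first order inequalities follow from theirs by a limit, in which the equality conditions are lost. The inequality in Lemma \ref{riesz} is a local version of their argument. Lemma \ref{jensen} is the Jensen argument of \bcite{HS,KS}, applied to a norm instead of a convex body. For the Euclidean P\'olya--Szeg\H{o} inequality, Burchard and Ferone \bcite{BF} note, as a consequence of the classification in \bcite{BZ}, that extremals do not depend on the exponent; they also split extremals by truncation, as we do. Our contribution is to establish independence of the exponent \emph{first} and to derive the affine equality conditions from it. We are not aware of an earlier use of this idea.

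At the end of Section 4 we indicate what the same arguments give for the variants of Theorem \ref{main} in \bcite{KS} that involve zonoid norms and functions of bounded variation.

\section{Background material}

We write $|K|$ for the volume of $K$, $\B$ for the Euclidean unit ball, $t_+=\max\{t,0\}$, and $\partial_uf=u\cdot\nabla f$ for $u\in\R^n$. Convex bodies have non-empty interior. Spheres, Grassmannians, and $\mathrm{SO}(n)$ always carry their invariant probability measures. For $E\in\Gr_{n,i}$, let $S_E=\Sn\cap E$. The number $q_{i,p}$ is the $p$th absolute moment of a coordinate on $\mathbb{S}^{i-1}$, so that
\begin{equation}\label{moment}
q_{i,p}\|x|E\|^p=\int_{S_E}|x\cdot u|^p\,du,\qquad x\in\R^n.
\end{equation}

For a set $A$ of finite volume, $A^\star$ is the centered open ball of the same volume. \emph{Riesz's rearrangement inequality} (see \textbf{\cite[\textnormal{Theorem 3.7}]{LL}}) states that for measurable $A,B,C\subseteq\R^n$ of finite volume,
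\begin{equation}\label{R}
\int_C|A\cap(B-u)|\,du\leq\int_{C^\star}|A^\star\cap(B^\star-u)|\,du.
\end{equation}

The \emph{symmetric decreasing rearrangement} $f^\star$ of $f\in\W$ is defined by $\{f^\star>t\}=\{|f|>t\}^\star$ for $t>0$. It is equimeasurable with $|f|$ and again belongs to $\W$ (see \bcite{BZ,BF}). Being a radial Sobolev function, it is differentiable almost everywhere, and its pointwise and weak gradients agree.

We also use the following standard facts about $f\in\W$ (see \textbf{\cite[\textnormal{Chapter 6}]{LL}}). For each $u\in\R^n$ and almost every $x$,
\begin{equation}\label{ftc}
f(x+u)-f(x)=\int_0^1\partial_uf(x+su)\,ds.
\end{equation}
In particular, if $\partial_uf=0$ for some $u\neq0$, then $f$ is invariant under translation by $u$, and hence $f=0$ because $f\in L^{p^*}$. Next, $|f|\in\W$, and $\partial_u|f|$ and $\partial_uf$ have the same absolute value almost everywhere. Finally, for $f\geq0$ and $\lambda>0$, the truncations $(f-\lambda)_+$ and $\min\{f,\lambda\}$ lie in $\W$. Their gradients are the restrictions of $\nabla f$ to $\{f>\lambda\}$ and $\{f\leq\lambda\}$, and their rearrangements are $(f^\star-\lambda)_+$ and $\min\{f^\star,\lambda\}$.

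\section{Auxiliary results}

We begin with averages of an arbitrary norm $N$ on $\R^n$. For $1\leq i\leq n$, let
\[
M_i(N)=\left(\int_{\Gr_{n,i}}\left(\int_{S_E}N(u)^p\,du\right)^{-n/p}dE\right)^{-1/n}.
\]

\begin{lem}\label{jensen}
We have $M_n(N)\geq\cdots\geq M_1(N)$. If $M_j(N)=M_1(N)$ for some $j\geq2$, then $N$ is constant on $\Sn$, and so $M_n(N)=M_1(N)$.
\end{lem}

\begin{pf}
Let $i<j$ and write $m(E)=\int_{S_E}N^p\,du$. For $F\in\Gr_{n,j}$, the uniqueness of the invariant measure on $S_F$ shows that $m(F)$ is the mean of $m(E)$ over the Grassmannian $\Gr_i(F)$ of $i$-dimensional subspaces of $F$. By Jensen's inequality,
\begin{equation}\label{J}
m(F)^{-n/p}\leq\int_{\Gr_i(F)}m(E)^{-n/p}\,dE.
\end{equation}
Integrating over $F$ gives $M_j(N)\geq M_i(N)$. If $i=1$ and $M_j(N)=M_1(N)$, then, by continuity, (\ref{J}) is an equality for every $F$. By strict convexity, $N$ is then constant on every $S_F$. Since $j\geq2$, any two unit vectors lie in a common $S_F$.
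\end{pf}

For $f\in\W$, an origin-symmetric convex body $K$, and $r\geq1$, we now put
\[
J_r(f,K)=\int_K\int_{\R^n}|\partial_uf(x)|^r\,dx\,du\in[0,\infty].
\]
Note that $J_p(f,K)$ is finite.

\begin{lem}\label{riesz}
Let $f\in\W$ be non-negative and let $K$ be an origin-symmetric convex body with $|K|=\omega_n$. Then, for every $r\geq1$,
\begin{equation}\label{Jr}
J_r(f,K)\geq J_r(f^\star,\B).
\end{equation}
If the two sides are finite and equal for one $r>1$, then they are equal for all $r>1$.
\end{lem}

\begin{pf}
For $\tau,\varepsilon>0$, let
\begin{align*}
I_\tau(f,K)&=\int_K\int_{\R^n}(\partial_uf(x)-\tau)_+\,dx\,du,\\
I_{\tau,\varepsilon}(f,K)&=\int_K\int_{\R^n}\left(\frac{f(x+\varepsilon u)-f(x)}{\varepsilon}-\tau\right)_+dx\,du.
\end{align*}
For $a,b,s\geq0$, we have $(a-b-s)_+=(a-s)_+-\min\{(a-s)_+,b\}$, and the minimum is the length of $\{t>0: b>t,\ a>t+s\}$. Taking $a=f(x+\varepsilon u)$, $b=f(x)$, and $s=\varepsilon\tau$, we obtain
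\[
\varepsilon I_{\tau,\varepsilon}(f,K)=\omega_n\int_{\R^n}(f-s)_+\,dx-\int_0^\infty\!\!\int_K\big|\{f>t\}\cap(\{f>t+s\}-\varepsilon u)\big|\,du\,dt.
\]
The first term on the right is finite, because $f\in L^{p^*}$ and $s>0$. When $(f,K)$ is replaced by $(f^\star,\B)$, this term is unchanged, while the subtracted integral does not decrease, by (\ref{R}) with $C=\varepsilon K$. Together with (\ref{ftc}) and Jensen's inequality, this gives
\[
I_\tau(f,K)\geq I_{\tau,\varepsilon}(f,K)\geq I_{\tau,\varepsilon}(f^\star,\B).
\]
Letting $\varepsilon\to0$, we conclude from Fatou's lemma that
\begin{equation}\label{tau}
I_\tau(f,K)\geq I_\tau(f^\star,\B)\qquad\mbox{for all }\tau>0.
\end{equation}

Since $K=-K$ and $t_+^r=r(r-1)\int_0^\infty(t-\tau)_+\tau^{r-2}\,d\tau$ for $r>1$, we have
\begin{equation}\label{mix}
J_r(f,K)=2r(r-1)\int_0^\infty I_\tau(f,K)\,\tau^{r-2}\,d\tau,\qquad r>1,
\end{equation}
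and, by monotone convergence, $J_1(f,K)=2\lim_{\tau\to0}I_\tau(f,K)$. The same formulas hold for $(f^\star,\B)$, so (\ref{Jr}) follows from (\ref{tau}). If both sides of (\ref{Jr}) are finite and equal for one $r>1$, then (\ref{mix}) shows that (\ref{tau}) is an equality for almost every $\tau$. By (\ref{mix}) again, (\ref{Jr}) is then an equality for every $r>1$.
\end{pf}

The next lemma takes the place of the equality conditions in the affine isoperimetric inequalities.

\begin{lem}\label{ellipsoid}
In the situation of Lemma \ref{riesz}, suppose that $p>1$ and that $f^\star$ is non-zero and locally Lipschitz. If $J_p(f,K)=J_p(f^\star,\B)$, then $K$ is an ellipsoid.
\end{lem}

\begin{pf}
We first truncate, in order to make the quadratic energy finite. Fix $0<\lambda<\sup f^\star$ and let $g=(f-\lambda)_+$ and $h=\min\{f,\lambda\}$. Then
\[
J_p(g,K)+J_p(h,K)=J_p(f,K)=J_p(f^\star,\B)=J_p(g^\star,\B)+J_p(h^\star,\B).
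\]
Since (\ref{Jr}) holds for both $g$ and $h$, we must have $J_p(g,K)=J_p(g^\star,\B)$. Hence, by the last statement of Lemma \ref{riesz},
\[
J_2(g,K)=J_2(g^\star,\B),
\]
and this number is finite because $g^\star=(f^\star-\lambda)_+$ is Lipschitz with compact support.

Therefore $Q(u)=\int_{\R^n}(\partial_ug)^2\,dx$ is finite for almost every $u\in K$, in particular on some basis of $\R^n$. Thus $\nabla g\in L^2$ and $Q$ is a quadratic form. It is positive definite because $g\neq0$. Choose $c>0$ such that the ellipsoid $L=\{Q\leq c\}$ has volume $\omega_n$. Applying (\ref{Jr}) to $g$ and $L$, we find
\[
\int_LQ\,du=J_2(g,L)\geq J_2(g^\star,\B)=J_2(g,K)=\int_KQ\,du.
\]
Since $|K|=|L|$, it follows that
\[
\int_{K\triangle L}|Q-c|\,du=\int_K(Q-c)\,du-\int_L(Q-c)\,du\leq0.
\]
As $\{Q=c\}$ is a null set, the convex bodies $K$ and $L$ coincide.
\end{pf}

\section{Proofs of the main results}

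To a non-zero $f\in\W$ we associate, as in \bcite{LYZ02}, the norm $N_f(u)=\|\partial_uf\|_p$ and its unit ball $K_f$. By (\ref{moment}), Fubini's theorem, and the polar formula for volume,
\begin{equation}\label{EM}
\E_{i,p}(f)=M_i(N_f)\qquad\mbox{and}\qquad\E_{1,p}(f)^{-n}=\int_{\Sn}N_f(u)^{-n}\,du=\frac{|K_f|}{\omega_n}.
\end{equation}
For $A\in\mathrm{GL}(n)$, the chain rule gives
\begin{equation}\label{GL}
N_{f\circ A}(u)=|\det A|^{-1/p}N_f(Au).
\end{equation}
Hence $\E_{1,p}(f)$ and $\|f\|_{p^*}$ are both multiplied by $|\det A|^{1/n-1/p}$ when $f$ is replaced by $f\circ A$.

\medskip

\begin{pf}[Proof of Theorem \ref{chain}]
Apply Lemma \ref{jensen} to $N_f$ and use (\ref{EM}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By homogeneity, we may assume that $\E_{1,p}(f)=1$, that is, $|K_f|=\omega_n$. Polar coordinates and (\ref{moment}) give
\[
J_p(|f|,K_f)=\int_{K_f}N_f(u)^p\,du=\frac{n\omega_n}{n+p},\qquad
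J_p(f^\star,\B)=\frac{n\omega_n}{n+p}\,q_{n,p}\|\nabla f^\star\|_p^p.
\]
Thus, by Theorem \ref{chain}, Lemma \ref{riesz}, and (\ref{sob}),
\begin{equation}\label{all}
\E_{i,p}(f)\geq\E_{1,p}(f)=1\geq q_{n,p}^{1/p}\|\nabla f^\star\|_p\geq c_{n,p}\|f^\star\|_{p^*}=c_{n,p}\|f\|_{p^*}.
\end{equation}
This proves (\ref{ks}). Since $\E_{i,p}\leq\E_{n,p}$ and (\ref{sob}) is sharp, so is (\ref{ks}).

Now let $p>1$. The bound $\E_{i,p}\leq\E_{n,p}$ also shows that the functions (\ref{round}) are extremal for every $i$. By (\ref{GL}), the functions (\ref{affine}) are then extremal for $i=1$. Conversely, suppose that $f$ is extremal, so that equality holds throughout (\ref{all}).

If $i>1$, then $\E_{i,p}(f)=\E_{1,p}(f)$, and Lemma \ref{jensen} yields $\E_{n,p}(f)=\E_{1,p}(f)=c_{n,p}\|f\|_{p^*}$. Hence $f$ is an extremal of (\ref{sob}) and has the form (\ref{round}).

If $i=1$, we use that $J_p(|f|,K_f)=J_p(f^\star,\B)$ and that $f^\star$ is an extremal of (\ref{sob}). In particular, $f^\star$ has the form (\ref{round}) and is locally Lipschitz. By Lemma \ref{ellipsoid}, $K_f$ is an ellipsoid of volume $\omega_n$, so $N_f(u)=\|Au\|$ for some $A$ with $|\det A|=1$. By (\ref{GL}), the function $\tilde f=f\circ A^{-1}$ satisfies $N_{\tilde f}=1$ on $\Sn$, and therefore $\E_{n,p}(\tilde f)=1=c_{n,p}\|\tilde f\|_{p^*}$. Hence $\tilde f$ has the form (\ref{round}), and $f=\tilde f\circ A$ has the form (\ref{affine}).
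\end{pf}

This completes the proofs of both theorems. We close with the two variants from \bcite{KS}.

\medskip

\noindent{\bf Zonoid norms.} Let $n\geq3$ and let $\mu$ be an even probability measure on $\Sn$ whose support spans a subspace of dimension $i$. Measuring gradients by the support function of the $L^p$ zonoid generated by $\mu$, and averaging over rotations, leads to
\[
\E^\mu_{i,p}(f)=\left(\int_{\mathrm{SO}(n)}\left(\int_{\Sn}N_f(\phi v)^p\,d\mu(v)\right)^{-n/p}d\phi\right)^{-1/n}.
\]
Theorem \ref{main} remains true for this functional. Indeed, Jensen's inequality, applied once in $\phi$ and once in $v$, gives $\E_{n,p}\geq\E^\mu_{i,p}\geq\E_{1,p}$, and $\E^\mu_{1,p}=\E_{1,p}$. So it suffices to show, for $i\geq2$, that $\E^\mu_{i,p}(f)=\E_{1,p}(f)$ forces $N_f$ to be constant on $\Sn$. By continuity, this equality makes $v\mapsto N_f(\phi v)$ constant on the support of $\mu$ for every $\phi$. The support contains two vectors with inner product $t\in(-1,1)$, and hence $N_f(v)=N_f(w)$ for all unit vectors with $v\cdot w=t$. Since $n\geq3$, for any two sufficiently close unit vectors $v,v'$ there is a unit vector $w$ with $v\cdot w=v'\cdot w=t$. Thus $N_f$ is locally constant, and hence constant, on $\Sn$.

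\medskip

\noindent{\bf Functions of bounded variation.} For non-zero $f\in BV(\R^n)$, let $N_f(u)$ be the total variation of the measure $u\cdot Df$. This is a norm, and by (\ref{moment}) the functionals of \bcite{KS} are $\E_i(f)=M_i(N_f)$ with $p=1$. Lemma \ref{jensen} gives $\E_n(f)\geq\cdots\geq\E_1(f)$. The mollifications $f_\delta$ of $f$ satisfy $N_{f_\delta}\leq N_f$, so Theorem \ref{main} and Fatou's lemma yield
\[
\E_i(f)\geq\E_1(f)\geq c_{n,1}\|f\|_{n/(n-1)}.
\]
For $i>1$, Lemma \ref{jensen} shows that equality holds if and only if it holds for $i=n$. This is the Euclidean Sobolev inequality on $BV(\R^n)$, whose extremals are the multiples of characteristic functions of balls. For $i=1$, the extremals in $BV(\R^n)$ are the multiples of characteristic functions of ellipsoids, by a theorem of Wang \bcite{Wan12}. This last statement is not part of Theorem \ref{main}, and we do not reprove it, as Lemma \ref{ellipsoid} requires $p>1$.

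\end{document}
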